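# A short proof of the FFLV basis theorem for covariant $\mathfrak{gl}(m|n)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmad and Enugandla showed that the PBW-graded $\mathfrak{gl}(m|n)$-module of covariant highest weight $(\lambda|\mu,0^{n-1})$ has a monomial basis indexed by the lattice points of a polytope, and that these points admit a Minkowski decomposition. We give a short self-contained proof. The straightening relations are the coefficients of one identity $X^kv=0$, where $X$ is a sum of commuting operators of square zero. The argument treats $\mu=0$ and $\mu>0$ together, uses no dimension formula, and reproves the classical Feigin–Fourier–Littelmann theorem. We also derive the toric degeneration of flag supervarieties directly.

## 1. Introduction

### Previous results

Feigin, Fourier and Littelmann [FFL1] proved Vinberg's conjecture that the PBW-graded simple $\mathfrak{sl}_m$-modules have monomial bases indexed by the lattice points of a polytope. Their spanning argument is a straightening law, obtained by following leading terms through a sequence of derivations. In this classical case one can instead count lattice points, using the bijection of Ardila, Bliem and Salazar [ABS] with Gelfand–Tsetlin patterns; see Makhlin [M].

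Fourier and Kus [FK] treated typical $\mathfrak{gl}(m|n)$-modules. Ahmad and Enugandla [AE] treated all covariant weights $(\lambda|\mu,0^{n-1})$, including the atypical ones. Their proof, the only one we know of, consists of:

- a straightening law for $\mu=0$, built on that of [FFL1], and a second one for $\mu>0$;
- two bijections for exterior powers;
- Fourier's Minkowski theorem for marked chain polytopes [F], and a separate decomposition for $\mu>0$.

Their geometric application uses Ahmad's degeneration theorem for Kac modules [A].

### Statement

Let $m\ge1$, $n\ge0$ and $N=m+n$. Write $\mathfrak g=\mathfrak{gl}(m|n)=\mathfrak n^-\oplus\mathfrak b$, with $\mathfrak b$ upper triangular. An index $i$ is *even* if $i\le m$ and *odd* otherwise. We consider the weights
$$\nu=(\lambda|\mu):=(\lambda_1,\dots,\lambda_m\,|\,\mu,0^{n-1}),$$
where $\lambda$ is a partition and $\mu\ge0$ is an integer, with $\mu=0$ if $\lambda_m=0$ or $n=0$. Put $\lambda_b=0$ for $b>m$. Let $V(\nu)$ be the simple module with highest weight vector $v$. Its PBW filtration is $F_k=U_{\le k}(\mathfrak n^-)v$, and $\operatorname{gr}V(\nu)$ is the associated graded space.

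A *cell* is a pair $p=(i,j)$ with $1\le i<j\le N$. It has *row* $i$, *column* $j$ and root vector $f_p=E_{ji}$. It is *odd* if $i\le m<j$, and *even* otherwise.

We identify an exponent vector $s=(s_p)$ with a multiset of cells. Write $|s|=\sum s_p$, $s!=\prod s_p!$ and $f^s=\prod f_p^{s_p}$, with the factors in any fixed order. Call $s$ *admissible* if it repeats no odd cell; otherwise $f^s=0$. For sets $S,S'$ of exponents, $S\boxplus S'$ denotes the set of admissible elements of $S+S'$. This operation is commutative and associative.

Order the cells lexicographically. Put $t<s$ if $|t|<|s|$, or if $|t|=|s|$ and $t_p<s_p$ at the largest cell where they differ. This is the monomial order of [AE]. An exponent $s$ is *essential* if
$$f^sv\notin\operatorname{span}\{f^tv:t<s\}.$$
Let $\operatorname{es}(\nu)$ be the set of essential exponents. The vectors $f^sv$ with $s$ essential and $|s|\le k$ form a basis of $F_k$, so $\operatorname{es}(\nu)$ indexes a basis of $\operatorname{gr}V(\nu)$.

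A *chain* is a sequence of cells whose rows and columns both weakly increase, with no odd index occurring twice as a row or twice as a column. It *lies in* $[a,b]$ if all its indices do. We also regard a chain as a multiset. It can repeat a cell only if both indices of that cell are even.

**Definition.** $S(\nu)$ is the set of admissible $s$ such that:

- **(S1)** for $a\le m$ and $a<b\le N$, every chain contained in $s$ and lying in $[a,b]$ has length at most $\lambda_a-\lambda_b$;
- **(S2)** $s$ has at most $\mu$ cells in row $m+1$, counted with multiplicity, and none in later rows.

**Theorem 1.**

(a) $\operatorname{es}(\nu)=S(\nu)$. In particular, the vectors $f^sv$ with $s\in S(\nu)$ give a basis of $\operatorname{gr}V(\nu)$.

(b) $S(\lambda+\kappa|\mu)=S(\lambda|\mu)\boxplus S(\kappa|0)$ for every partition $\kappa$ with at most $m$ parts. In particular, if $\lambda_m\ne0$ then $S(\lambda|\mu)=S(1^m|\mu)\boxplus S(\lambda-1^m|0)$.

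(c) $S(\nu)$ is the set of lattice points of a lattice polytope $P(\nu)$, given explicitly in Section 4, whose odd coordinates lie in $[0,1]$.

Let $z_0$ be an even variable, and for each cell $p$ let $z_p$ be a variable of the same parity as $p$.

**Theorem 2.** Let $\nu=(\lambda|0)$. Then $V(\nu)$ is favourable: every element of $\operatorname{es}(k\nu)$ is a sum of $k$ elements of $\operatorname{es}(\nu)$. Let $R$ be the homogeneous coordinate ring of the flag supervariety $GL(m|n)\cdot[v]\subset\mathbb P(V(\nu))$, and let $B=\mathbb C[z_0z^s:s\in S(\nu)]$. There is a flat proper morphism $\operatorname{Proj}\mathcal R\to\mathbb A^{1|0}$ with fibre $\operatorname{Proj}B$ over $0$ and fibre $\operatorname{Proj}R$ over every other closed point. Moreover, $\operatorname{Spec}B$ is a toric supervariety in the sense of [J1].

These statements contain both main theorems of [AE]. Section 4 compares the definitions.

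### What is new

The new step is the proof of Lemma 2, which produces all the straightening relations at once, in closed form. It replaces both straightening laws of [AE] and the one of [FFL1] on which they rest. In addition, allowing chains to enter row $m+1$ makes a separate treatment of $\mu>0$ unnecessary.

The framework of essential monomials, including Lemma 1, is due to Vinberg and to Feigin, Fourier and Littelmann [FFL2], and to Ahmad [A] in the super case. Lemma 4 adapts the standard device of removing an extremal antichain from a point of a chain polytope (compare [St, FFL1]). We prove all four lemmas.

Parts (a) and (b) of Theorem 1 use only two outside results: the PBW theorem, and the semisimplicity of the tensor powers of $\mathbb C^{m|n}$ [BR, Se].

## 2. Preliminaries

**A model of $V(\nu)$.** We use the usual realization by differential operators (see [H]). Let $A$ be the free supercommutative algebra on variables $x_{ir}$, for $1\le i\le N$ and $1\le r\le\lambda_1$, where $x_{ir}$ has parity *opposite* to that of $i$. Let $\partial_{ir}$ be the left partial derivatives. Then $\mathfrak g$ acts on $A$ by $E_{ji}=\sum_r x_{jr}\partial_{ir}$. The monomial
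$$v=x_{m+1,1}^{\mu}\prod_{i\le m}\ \prod_{r\le\lambda_i}x_{ir}$$
has weight $\nu$. If $x_{jr}$ divides $v$, then so does the odd variable $x_{ir}$ for each $i<j$. Hence $v$ is a highest weight vector.

Up to parity shifts, $A$ is a quotient of a sum of tensor powers of $\mathbb C^{m|n}$, so it is semisimple. A semisimple highest weight module is simple, so $v$ generates $V(\nu)$. For the same reason, the product $v\otimes v'$ of highest weight vectors generates $V(\nu+\nu')$ inside $V(\nu)\otimes V(\nu')$.

**Relations in the graded module.** By the PBW theorem, $F_k=U_{\le k}(\mathfrak g)v$. So $\operatorname{gr}V(\nu)$ is a module over the supercommutative algebra $\operatorname{Sym}\mathfrak g$, generated by the class $\bar v$ of $v$. Since $\mathfrak bv\subset F_0$, the subspace $\mathfrak b$ acts on this module by zero. We will use the following observation.

> $(*)$ If a homogeneous element of $\operatorname{Sym}\mathfrak n^-$ with largest monomial $f^c$ kills $\bar v$, then no essential exponent contains $c$.

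Indeed, let $s$ be admissible and contain $c$. Multiplying the relation by $f^{s-c}$ expresses $f^sv$ through vectors $f^tv$ with $t<s$.

**Lemma 1.** $\operatorname{es}(\nu)\boxplus\operatorname{es}(\nu')\subset\operatorname{es}(\nu+\nu')$.

*Proof.* An exponent $s$ is essential exactly when some linear form $\phi$ satisfies $\phi(f^sv)\ne0$ and $\phi(f^tv)=0$ for all $t<s$. Take such forms $\phi,\phi'$ for $s\in\operatorname{es}(\nu)$ and $s'\in\operatorname{es}(\nu')$, where $s+s'$ is admissible. For admissible $e$, the Leibniz rule gives
$$\frac{f^e(v\otimes v')}{e!}=\sum_{t+t'=e}\pm\frac{f^tv}{t!}\otimes\frac{f^{t'}v'}{t'!}.$$
The form $\phi\otimes\phi'$ kills a term unless $t\ge s$ and $t'\ge s'$. So no term survives if $e<s+s'$, and exactly one survives if $e=s+s'$. ∎

## 3. The basis and the Minkowski decomposition

**Lemma 2.** $\operatorname{es}(\nu)\subset S(\nu)$.

*Proof.* Essential exponents are admissible. The monomial $v$ has degree $\nu_i$ in the variables $x_{i1},x_{i2},\dots$, so any product of more than $\nu_i$ root vectors from row $i$ kills it. By $(*)$, this gives (S2).

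For (S1), let $c$ be a chain in $[a,b]$, with $a\le m$, of length $k>\lambda_a-\lambda_b$. By $(*)$, it suffices to find a relation with largest monomial $f^c$.

Extend scalars to the free supercommutative algebra $K$ on variables $u_i,w_i$ for $a<i\le b$, both of the same parity as $i$. Put $u_a=1$ and $w_a=-\sum_{a<i\le b}u_iw_i$. On $K\otimes A$ consider the odd operators
$$\xi_r=\sum_{j=a}^b w_jx_{jr},\qquad \eta_r=\sum_{i=a}^b u_i\partial_{ir}\qquad(1\le r\le\lambda_1).$$
They all anticommute and have square zero, because the only anticommutators that could be nonzero are
$$\eta_r\xi_r+\xi_r\eta_r=\sum_{i=a}^b u_iw_i=0.$$
So the operators $\xi_r\eta_r$ commute and have square zero.

If $r>\lambda_a$, then $\eta_rv=0$, since no $x_{ir}$ with $i\ge a$ divides $v$. If $r\le\lambda_b$, then $\xi_rv=0$, since $x_{ar},\dots,x_{br}$ are odd variables dividing $v$. Thus all but at most $\lambda_a-\lambda_b$ of the operators $\xi_r\eta_r$ kill $v$. It follows that
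$$X^kv=0,\qquad\text{where}\quad X=\sum_r\xi_r\eta_r=\sum_{a\le i,j\le b}\pm\, w_ju_iE_{ji}.$$

Now pass to $K\otimes\operatorname{gr}V(\nu)$, where $\mathfrak b$ acts by zero:
$$\Big(\sum_{a\le i<j\le b}\pm\, w_ju_if_{ij}\Big)^k\,\bar v=0.$$
Here $w_a$ no longer occurs. The summands are even and commute, so the multinomial theorem applies. The monomial $\prod_{(i,j)\in c}w_ju_i\in K$ is nonzero, because $c$ repeats no odd row and no odd column. Taking its coefficient gives
$$\sum_t\pm\frac{f^t}{t!}\,\bar v=0,\tag{1}$$
where $t$ runs over the multisets of cells with the same rows and columns as $c$, counted with multiplicity. (Although $u_a=1$, the multiplicity of row $a$ is fixed by $|t|=k$.)

The chain $c$ is admissible, and we claim that it is the largest such $t$. Its last cell $p$ has both the largest row and the largest column, so no cell of $t$ exceeds $p$. If $t$ does not contain $p$, then $t<c$. Otherwise remove one copy of $p$ from both $t$ and $c$, and use induction. Hence (1) has largest monomial $f^c$. ∎

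Write $p\to q$ if $(p,q)$ is a chain. This relation is transitive and antisymmetric, and a sequence is a chain exactly when its consecutive terms are related in this way.

**Lemma 3.** If $\omega=(1^h|\mu)$ with $1\le h\le m$, then $\operatorname{es}(\omega)=S(\omega)$.

*Proof.* Here $v=x_1\cdots x_hx_{m+1}^\mu$, dropping the index $r=1$. Let $t\in S(\omega)$. By (S1), $t$ contains no chain of length two, and each cell $(i,j)$ of $t$ with $i\le m$ satisfies $i\le h<j$.

Since $(i,j)\to(j,k)$, no index is both a row and a column of $t$. No even index occurs twice as a row or twice as a column, since this would give a chain of length two or a repeated odd cell. Row $m+1$ occurs at most $\mu$ times, and later rows do not occur. Therefore
$$f^tv=\pm\prod_{(i,j)\in t}x_j\prod_{(i,j)\in t}\partial_i\ v\ \ne\ 0,$$
and the weight of this vector determines the rows and columns of $t$ with their multiplicities.

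These in turn determine $t$: as it has no chain of length two, it pairs the rows in increasing order with the columns in decreasing order. So the nonzero vectors $f^tv$, for $t\in S(\omega)$, have distinct weights. Hence $|S(\omega)|\le\dim V(\omega)=|\operatorname{es}(\omega)|$, and Lemma 2 gives equality of the two sets. ∎

**Lemma 4.** If $\lambda$ has exactly $h\ge1$ nonzero parts, then $S(\lambda|\mu)\subset S(1^h|\mu)\boxplus S(\lambda-1^h|0)$.

*Proof.* Let $s\in S(\lambda|\mu)$. By (S1), $s$ has no cell in a row $i$ with $h<i\le m$. Call a cell $p$ of $s$ *maximal* if there is no cell $q\ne p$ of $s$ with $p\to q$. All cells of $s$ in row $m+1$ are maximal. Let $t$ consist of the whole of row $m+1$ of $s$, together with one copy of each other maximal cell whose column exceeds $h$.

Then $t$ contains no chain of length two, and its cells $(i,j)$ with $i\le m$ satisfy $i\le h<j$. It satisfies (S2), and it can meet row $m+1$ only if $h=m$. Hence $t\in S(1^h|\mu)$.

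The multiset $s-t$ lies in the first $m$ rows. Replacing $\lambda$ by $\lambda-1^h$ changes the bound in (S1) only when $a\le h<b$, and the new bound is then $\lambda_a-1$. So let $c$ be a nonempty chain in $s-t$ lying in such an interval $[a,b]$, with last cell $p=(i,j)$. We must show that $|c|<\lambda_a$.

If $j\le h$, then $|c|\le\lambda_a-\lambda_h<\lambda_a$. If $j>h$, there is a cell $q$ of $t$ with $p\to q$:

- If $p$ is not maximal, take any maximal $q$ with $p\to q$.
- If $p$ is maximal, it occurs in both $t$ and $s-t$. Being repeated in $s$, it is not odd. Since $i\le m$, both its indices are even, and we take $q=p$.

Appending $q$ to $c$ gives a chain contained in $s$ and lying in $[a,N]$. Hence $|c|+1\le\lambda_a$. ∎

**Proof of Theorem 1(a) and (b).** We use induction on $\lambda_1$. If $\lambda=0$, both sets in (a) are $\{0\}$. Otherwise let $h$ be as in Lemma 4, and put $\omega=(1^h|\mu)$ and $\nu'=\nu-\omega$. Then
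$$\operatorname{es}(\nu)\ \subset\ S(\nu)\ \subset\ S(\omega)\boxplus S(\nu')\ =\ \operatorname{es}(\omega)\boxplus\operatorname{es}(\nu')\ \subset\ \operatorname{es}(\nu).$$
The four steps are Lemma 2, Lemma 4, Lemma 3 with the induction hypothesis, and Lemma 1. So equality holds throughout, which proves (a).

Iterating $S(\nu)=S(\omega)\boxplus S(\nu')$ gives
$$S(\lambda|\mu)=S(1^{h_1}|\mu)\boxplus S(1^{h_2}|0)\boxplus\cdots\boxplus S(1^{h_{\lambda_1}}|0),$$
where $h_1\ge h_2\ge\cdots$ are the column heights of the Young diagram of $\lambda$, and $h_1=m$ if $\mu>0$. The column heights of $\lambda+\kappa$ are those of $\lambda$ together with those of $\kappa$. This proves (b). ∎

*Remark.* The proof also gives a presentation of $\operatorname{gr}V(\nu)$. The relations (1), together with the monomials used for (S2), generate the annihilator of $\bar v$ in $\operatorname{Sym}\mathfrak n^-$. Indeed, they already reduce every monomial to the span of the $f^s$ with $s\in S(\nu)$.

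## 4. The polytope

For a real vector $s=(s_p)$ put
$$y_b(s)=\lambda_b\quad(b\le m),\qquad y_b(s)=\frac1\mu\sum_{j>b}s_{m+1,j}\quad(b>m),$$
where the second expression means $0$ if $\mu=0$. Call a chain *plain* if its cells are distinct and lie in the first $m$ rows. Let $P(\nu)$ be the set of $s\ge0$ such that
$$s_p\le1\ \ (p\text{ odd}),\qquad \sum_js_{m+1,j}\le\mu,\qquad s_{ij}=0\ \ (i>m+1),$$
and such that, for all $a\le m$, $a<b\le N$ and every plain chain $C$ in $[a,b]$,
$$\sum_{p\in C}s_p\le\lambda_a-y_b(s).\tag{2}$$

**Proof of Theorem 1(c).** For integral $s$, the first three conditions say that $s$ is admissible and satisfies (S2). Assume this. For $b\le m$, condition (2) is (S1).

For $b>m$ we have $0\le y_b(s)\le1$. So (2) bounds $\sum_Cs_p$ by $\lambda_a-1$ if $s$ has a cell $(m+1,j)$ with $j>b$, and by $\lambda_a$ otherwise. Such a cell can be appended to $C$, so (S1) implies (2). Conversely, a chain in $s$ has at most one cell $(m+1,j)$ in row $m+1$. If it has one, its other cells have columns at most $j-1$, and we apply (2) with $b=j-1$. So (2) implies (S1).

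Thus $S(\nu)$ is the set of lattice points of the convex set $P(\nu)$. Its convex hull is therefore already a lattice polytope with the required lattice points. We now show that $P(\nu)$ itself has integral vertices.

Take coordinates $y_1,\dots,y_N$, and coordinates $\alpha_p,\beta_p$ for each cell $p=(i,j)$ with $i\le m$. Define a polytope $Q$ by
$$y_j\le\alpha_p\le\beta_p\le\lambda_i,\qquad \beta_q\le\alpha_p\ \ (p\to q,\ p\ne q),\qquad \beta_p\le\alpha_p+1\ \ (p\text{ odd}),$$
together with $y_b=\lambda_b$ for $b\le m$ and, if $n\geq 1$, with $\min(1,\mu)\ge y_{m+1}\ge\dots\ge y_N=0$. Each constraint bounds a coordinate, or a difference of two coordinates, by an integer. Such a system is totally unimodular, so $Q$ has integral vertices.

Consider the integral linear map given by $s_p=\beta_p-\alpha_p$ and $s_{m+1,j}=\mu(y_{j-1}-y_j)$, with later rows zero. It sends $Q$ into $P(\nu)$: inequality (2) follows by telescoping, since $\lambda$ and $y$ weakly decrease.

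The map is also onto. Given $s\in P(\nu)$, put $y=y(s)$. Let $\beta_p$ be the maximum of $y_b+\sum_{q\in C}s_q$ over the plain chains $C$ starting at $p$, where $b$ is the last column of $C$. Put $\alpha_p=\beta_p-s_p$. Then $y_j\le\alpha_p$ by taking $C=(p)$, and $\beta_p\le\lambda_i$ by (2). Prefixing $p$ to a chain starting at $q$ gives $\beta_q\le\alpha_p$. The other constraints are immediate. Hence $P(\nu)$ is a lattice polytope. ∎

**Comparison with [AE].** The extended Dyck paths of [AE], read backwards, are plain chains. Conversely, filling in gaps embeds a plain chain in $[a,b]$ in such a path, or in the union of a path in $[a,m]$ and a path in row $m$. So $P(\lambda|0)$ is the polytope of [AE, §3].

For $\mu>0$, the inequalities of [AE, §7] have $s_{m+1,b+1}/\mu$ in place of $y_b(s)$ when $b>m$. We understand them to include $\sum_js_{m+1,j}\le\mu$, which is displayed there for $\mathfrak{gl}(3|2)$. By the argument above, their lattice points are again $S(\nu)$, so the bases are the same. We use $y_b(s)$ because the weaker inequalities can have fractional vertices. An example is $s_{12}=s_{23}=s_{24}=\frac12$, with all other coordinates zero, for $\mathfrak{gl}(1|3)$ and $\nu=(1|1)$.

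## 5. Proof of Theorem 2

Let $\nu=(\lambda|0)$, $V=V(\nu)$ and $S=S(\nu)$, and take $v$ to be even. By Theorem 1,
$$\operatorname{es}(k\nu)=S\boxplus\cdots\boxplus S\qquad(k\text{ terms}).$$
So $V$ is favourable. Also $\dim B_k=\dim V(k\nu)$, where $B$ is graded by the degree in $z_0$.

**The coordinate ring.** A form $\phi$ of degree $k$ on $V$ is a linear functional on the supersymmetric tensors in $V^{\otimes k}$. Since $GL(m|n)$ is connected, the function $g\mapsto\phi(gv^{\otimes k})$ vanishes exactly when $\phi$ kills $U(\mathfrak g)v^{\otimes k}=V(k\nu)$. Thus $R_k=V(k\nu)^*$.

Evaluation at $z_0\prod_p\exp(z_pf_p)\,v$ is the algebra homomorphism
$$\phi\longmapsto z_0^k\sum_t\pm\,\phi(f^tv^{\otimes k})\,\frac{z^t}{t!}.$$
The vectors $f^tv^{\otimes k}$ span $V(k\nu)$, so this embeds $R$ in $\mathbb C[z_0,z]$. Apply it to the basis of $V^*$ dual to $\{f^sv:s\in S\}$. Each $f^tv$ is a combination of the $f^sv$ with $s\in S$ and $s\le t$. So, after scaling, we obtain generators of $R$ of the form
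$$z_0\Big(z^s+\sum_{t>s}c_{st}z^t\Big),\qquad s\in S.$$

**The family.** This is the usual SAGBI degeneration. List the cells as $p_0<\dots<p_{D-1}$ and put $d(t)=M^D|t|+\sum_eM^et_{p_e}$. For a large integer $M$, we have $d(t)>d(s)$ for each of the finitely many pairs with $c_{st}\ne0$. Let $\mathcal R\subset\mathbb C[\tau,z_0,z]$ be the $\mathbb C[\tau]$-algebra generated by
$$z_0\Big(z^s+\sum_{t>s}c_{st}\,\tau^{d(t)-d(s)}z^t\Big),\qquad s\in S.$$

The substitution $z^t\mapsto\tau^{d(t)}z^t$ identifies $R[\tau^{\pm1}]$ with $\mathcal R[\tau^{-1}]$. This gives the fibres away from $0$. Each $\mathcal R_k$ is finitely generated and torsion-free over $\mathbb C[\tau]$, hence free, of rank $\dim R_k=\dim B_k$. Setting $\tau=0$ maps $\mathcal R/\tau\mathcal R$ onto $B$, and this map is an isomorphism by comparison of dimensions.

The morphism $\operatorname{Proj}\mathcal R\to\mathbb A^{1|0}$ is flat because the $\mathcal R_k$ are free. It is proper because $\mathcal R$ is generated over $\mathbb C[\tau]$ by finitely many elements of degree one.

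**The supertorus.** A supertorus is an algebraic supergroup whose even part is a central torus. A toric supervariety is a supervariety on which a supertorus acts with a dense open orbit [J1].

By its definition, $S$ is closed under taking sub-multisets. Hence $B$ contains $z_0$, and it contains $z_0z_p$ for every cell $p$ occurring in an element of $S$. Invert the non-zero-divisors $z_0$ and $z_0z_p$, for the even cells $p$ among these. The result is the algebra
$$\mathbb C\big[z_0^{\pm1},\ z_p^{\pm1}\ (p\text{ even}),\ z_p\ (p\text{ odd})\big],$$
where $p$ runs over the occurring cells. This is $\mathcal O(T)$ for the supertorus $T$ whose even coordinates are group-like and whose odd coordinates are primitive. So $\operatorname{Spec}B$ is an irreducible supervariety containing $T$ as a dense open subset.

The coproduct of $z_0z^s$ is a signed sum of terms $z_0z^{s'}\otimes z_0z^{s''}$, where $s'$ and $s''$ are sub-multisets of $s$. It therefore maps $B$ into $\mathcal O(T)\otimes B$, and the action of $T$ on itself extends to $\operatorname{Spec}B$. ∎

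*Remark.* The introduction of [J2] also requires toric supervarieties to be normal. That condition cannot be added to Theorem 2. For $\mathfrak{gl}(1|2)$ and $\lambda=(2)$, the algebra $B=\mathbb C[z_0,z_0z_{12},z_0z_{13},z_0z_{12}z_{13}]$ has Krull dimension one, but its maximal ideal at the origin needs two even generators. So it is not regular in codimension one.
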